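# Superhedging and aggregation with jumps under arbitrary model uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the superhedging duality, with an optimal strategy, and the optional decomposition theorem for an arbitrary analytic set of arbitrage-free models of a càdlàg price process. We assume no dominating measure, dominating diffusion, stability under conditioning or pasting, compactness, or continuity of the claim. The dual measures are the σ-martingale measures that charge no polar set. The proof uses a medial limit, and we show that some non-constructive axiom is needed. We also answer, in ZFC, the question of Possamaï, Rodrigues and Saplaouras on second-order BSDEs with jumps. Their jump integrands cannot be aggregated in general. For bounded solutions and families stable at stopping times, a single explicit integrand works once the increasing process is allowed to be optional.

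## 1. Introduction

### 1.1 The problem and previous results

Under a family of mutually singular laws, stochastic calculus produces one integrand for each law. Applications need one integrand for all laws. The integrand of the continuous martingale part can be read off the pathwise quadratic covariation, but this does not work for jumps.

Possamaï, Rodrigues and Saplaouras [22] meet this obstacle in their theory of second-order BSDEs (2BSDEs). They point out that earlier claims that the jump integrands aggregate lack a proof, and they doubt those claims. They also find no way to aggregate integrands with respect to a martingale with jumps.

The basic instance of the problem is superhedging. For one measure it was solved by El Karoui–Quenez, Kramkov, Föllmer–Kabanov and Delbaen–Schachermayer [9, 11, 10, 6, 7]. The best quasi-sure results we know are the following.

* **Continuous paths.** Denis–Martini [8] treat quasi-continuous claims. Measurable claims are treated in [14, 21, 2], for families stable under conditioning and pasting.
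* **Discrete time.** Bouchard–Nutz [4] treat families built as products of convex one-step families. Nutz [17] uses medial limits to treat arbitrary sets of martingale measures for one asset, with abstract linear functionals as dual objects. He leaves open duality with countably additive measures, and the extension to continuous time with jumps.
* **Jumps.** Nutz [18] assumes stability under conditioning and pasting, saturation under equivalent martingale measures, and *dominating diffusion*, which excludes pure-jump models. Rodrigues [24] treats American claims under a dominating diffusion condition. Bouchard–Tan [5] remove that condition, for claims with a continuity property and sufficiently rich families.

We remove these structural assumptions.

### 1.2 Setting

Let $\Omega$ be Polish. Let $(\mathcal F_t)_{t\in[0,1]}$ be a filtration of countably generated σ-fields, with $\mathcal F_1$ the Borel σ-field. Let $S$ be an adapted càdlàg $\mathbb R^d$-valued process with $S_0=0$, and put $S^*_t=\sup_{s\le t}|S_s|$. Under each measure we use the usual augmentation of the filtration. A star on a σ-field denotes its universal completion. A function $g$ is upper semianalytic (u.s.a.) if every set $\{g>a\}$ is analytic.

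A *strategy* is an $\mathbb R^d$-valued process measurable for $\mathscr P^*$, where $\mathscr P$ is the predictable σ-field on $(0,1]\times\Omega$. Suppose that $S$ is a $P$-semimartingale. The sets $N\in\mathscr P$ with $1_N\cdot S=0$ are the null sets of a finite *control measure*. A strategy $H$ agrees with a predictable process outside such a set. So integrability, written $H\in L(P)$, and the integral $H\cdot S$ have their usual meaning.

**Standing assumption.** $\mathfrak P$ is a nonempty analytic set of probability measures on $\Omega$, each of which has an equivalent local martingale measure for $S$.

Put $L(\mathfrak P)=\bigcap_{P\in\mathfrak P}L(P)$. A Borel set is *polar* if it is null for all $P\in\mathfrak P$, and "q.s." means $P$-a.s. for all $P\in\mathfrak P$. Define
$$\mathfrak Q=\{Q:\ S\text{ is a σ-martingale under }Q,\text{ and }Q\text{ charges no polar set}\}.$$

A *medial limit* is a linear functional $\operatorname{med}$ on bounded sequences that lies between $\liminf$ and $\limsup$, is universally measurable, and commutes with integration of uniformly bounded sequences against finite measures. Medial limits exist under the continuum hypothesis (Mokobodzki, see [13]) or Martin's axiom, but ZFC does not prove their existence [12]. They were introduced to model uncertainty in [16, 17].

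### 1.3 Results

**Theorem A (duality).** *Assume that a medial limit exists. Let $\xi\ge0$ be a càdlàg process with each $\xi_t$ u.s.a. and $\mathcal F^*_t$-measurable. Then*
$$\sup_{Q\in\mathfrak Q}\ \sup_{\tau}E^Q[\xi_\tau]=\inf\{x:\ \exists H\in L(\mathfrak P),\ x+H\cdot S\ge\xi\ \text{ q.s.}\},$$
*where $\tau\le 1$ runs over stopping times. The infimum is attained if it is finite.*

Taking $\xi_t=f1_{\{t=1\}}$ shows that every u.s.a. claim $f:\Omega\to[0,\infty)$ has superhedging price $\sup_{Q\in\mathfrak Q}E^Q[f]$.

**Theorem B (optional decomposition).** *Assume that a medial limit exists. Let $Y\ge0$ be càdlàg and $(\mathcal F_{t+})$-adapted, with $Y_0$ bounded. Then $Y$ is a supermartingale under every $Q\in\mathfrak Q$ if and only if there is $H\in L(\mathfrak P)$ such that $Y-H\cdot S$ is q.s. nonincreasing.*

For $\mathfrak P=\{P\}$ these are the classical theorems. They apply to pure-jump models, to families with no common time scale, and to families defined by global constraints on the law.

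The earlier theorems for stable families hold in ZFC and use a smaller class of strategies. Section 6 shows that in our generality Theorem A fails for Borel or analytically measurable strategies, and is not provable in ZF with dependent choice. We do not know whether ZFC suffices.

**Theorem C**, on 2BSDEs, is stated and proved in Section 7. It uses no medial limit.

The proof of Theorems A and B does not use dynamic programming. We show that a hedging problem that is solvable under each *mixture* of models is solvable under all models at once (Proposition 6).

## 2. Three tools

### 2.1 A minimax lemma

The next lemma combines a minimax argument with the proof of Choquet's capacitability theorem. The idea goes back to Mokobodzki's work on orthogonal sets of measures; see [26].

**Lemma 1.** *Let $\Theta$ be a nonempty analytic set, and let $\mathcal H_0$ be a countable set stable under rational convex combinations. Let $c:\Theta\to[0,\infty)$ be Borel, and let $\ell:\Theta\times\mathcal H_0\to[0,\infty)$ be Borel in $\theta$ and convex in $H$. Suppose that*
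$$\inf_{H\in\mathcal H_0}\int\ell(\theta,H)\,\rho(d\theta)=0\tag{1}$$
*for every probability $\rho$ on $\Theta$ under which $c$ is essentially bounded.*

*Let $\varepsilon>0$. Let $\mathcal G$ be a family of subsets of $\Theta$ that is stable under subsets and increasing countable unions, and contains each set $\{\ell(\cdot,H)<\varepsilon\}$. Then $\Theta\in\mathcal G$.*

*Proof.* The graph of $\theta\mapsto(c(\theta),(\ell(\theta,H))_H)$ is analytic. So there is a continuous surjection $p:\mathbb N^{\mathbb N}\to\Theta$ for which $c\circ p$ and all the functions $\ell(p(\cdot),H)$ are continuous.

Suppose that $\Theta\notin\mathcal G$. Choose $n_1,n_2,\dots$ successively so that $p(F_k)\notin\mathcal G$, where $F_k=\{a:a_i\le n_i\text{ for }i\le k\}$. The set $K=\bigcap_kF_k$ is compact. By a diagonal argument, each of its neighbourhoods contains some $F_k$.

Hence no $H$ satisfies $\ell(p(\cdot),H)<\varepsilon$ on all of $K$. By convexity, the convex hull of these functions in $C(K)$ misses the open convex set $\{\phi:\max\phi<\varepsilon\}$. Hahn–Banach gives a probability on $K$ under which each of them has integral at least $\varepsilon$. Its image under $p$ contradicts (1). ∎

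### 2.2 Medial limits of vectors

For $x_n\ge0$ put $\operatorname{med}x_n=\sup_k\operatorname{med}_n(x_n\wedge k)$. This extension is monotone, additive and positively homogeneous. For nonnegative sequences,
$$(\operatorname{med}x_n)^2\le\operatorname{med}x_n^2,\qquad\int\operatorname{med}X_n\,dm\le\limsup_n\int X_n\,dm.\tag{2}$$
Call a sequence of numbers or vectors *tame* if $\operatorname{med}|x_n|<\infty$. The functional $\operatorname{med}$ extends linearly to tame sequences. By (2), an $L^1$-bounded sequence of functions is a.e. tame.

A sequence of strategies may diverge in directions that a given model does not see, and these directions depend on the model. Part (a) below handles all models at once.

**Lemma 2.** *(a) There is a universally measurable map $\Lambda:(\mathbb R^d)^{\mathbb N}\to\mathbb R^d$, unaffected by changes of finitely many terms, such that*
$$\langle\Lambda(h),v\rangle=\operatorname{med}\langle h_n,v\rangle\quad\text{whenever }(\langle h_n,v\rangle)_n\text{ is tame.}$$

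*(b) Let $m$ be a finite measure and let $(X_n)$ be bounded in $L^1(m;\mathbb R^d)$. Then there are $\tilde X_k\in\operatorname{conv}(X_k,X_{k+1},\dots)$ converging a.e. to $\operatorname{med}X_n$.*

*Proof.* (a) If $h$ is tame, put $Rh=h$. Otherwise let $e_n=h_n/|h_n|$, with $0/0=0$, and set
$$A_k=\operatorname{med}_n\big[(|h_n|\wedge k)\,e_ne_n^\top\big],\qquad A=\operatorname{med}_k\frac{A_k}{1+\operatorname{tr}A_k}.$$
Since $\operatorname{tr}A_k\to\infty$, the matrix $A$ is positive semidefinite with trace one. For a unit vector $v$ we have $v^\top A_kv\le\operatorname{med}|\langle h_n,v\rangle|$. Hence $Av=0$ whenever $(\langle h_n,v\rangle)$ is tame.

Let $Rh$ be the termwise orthogonal projection of $h$ onto $\ker A$. This preserves every tame sequence $(\langle h_n,v\rangle)$. The kernel of $A$ contains $\operatorname{span}(h)^\perp$, so the range of $A$ is a nonzero subspace of $\operatorname{span}(h)$. The projection therefore lowers the dimension of the span. Thus $R^dh$ is always tame, and $\Lambda(h)=\operatorname{med}R^dh$ has the required properties.

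(b) Let $X_n^k$ be $X_n$ with its coordinates truncated to $[-k,k]$. Then $\bar X^k=\operatorname{med}_nX^k_n$ converges a.e. to $\operatorname{med}X_n$. The function $q(s)=\operatorname{med}_nm(|X_n|>s)$ is nonincreasing and integrable on $(0,\infty)$, so $sq(s)\to0$. Consequently
$$\operatorname{med}_n\int|X^k_n-\bar X^k|^2dm\le\operatorname{med}_n\int|X_n^k|^2dm\le d\int_0^k2sq(s)\,ds=o(k).$$
Apply $\operatorname{med}$ successively in $n_1,\dots,n_k$ to
$$\int\Big|\frac1k\sum_{j=1}^k(X^k_{n_j}-\bar X^k)\Big|^2dm+\sum_{j=1}^km(|X_{n_j}|>k).$$
The cross terms vanish because $\operatorname{med}$ commutes with integration. The result is $o(k)/k+kq(k)$, which tends to zero.

We can therefore choose $n_1,\dots,n_k\ge k$, depending on $k$, so that the displayed expression tends to zero. Then $\frac1k\sum_jX_{n_j}\to\operatorname{med}X_n$ in measure. Pass to a subsequence. ∎

Applied pointwise, $\Lambda$ maps a sequence of strategies to a strategy.

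### 2.3 A Fatou lemma for stochastic integrals

Define the *drawdown*
$$D_t(H)=\sup_{r\le u\le t}\Big(-\int_r^uH\,dS\Big).$$
The next lemma is related to the compactness principle of [7]. Its point is that the limiting integrand does not depend on the measure.

**Lemma 3.** *Let $Q$ be a local martingale measure, $\tau\le1$ a stopping time, and $M=S^\tau$. Let $H^n$ be $M$-integrable strategies such that $(D_\tau(H^n))_n$ is uniformly integrable. Then $H=\Lambda((H^n))$ is $M$-integrable. For $r<u$, the sequence $\int_r^uH^ndM$ is bounded in $L^1(Q)$, and*
$$\int_r^uH\,dM\ge\operatorname{med}\int_r^uH^n\,dM\quad Q\text{-a.s.}$$

*Proof.* By localization we may assume $M\in\mathcal H^1$. Write $D^n=D_\tau(H^n)$. Since $H^n\cdot M\ge-D^n$, this process is a local martingale and a supermartingale by the Ansel–Stricker theorem [1]. Also $\sup|H^n\cdot M|\le(H^n\cdot M)_1+2D^n$. Hence $(H^n\cdot M)$ is bounded in $\mathcal H^1$.

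*Step 1: a bound on the integrands.* Put $A=\operatorname{tr}[M]$ and $c=d[M]/dA$. Define the finite measure $\lambda=(1+A_1)^{-1}dA\,dQ$, and let $\bar c=E_\lambda[c\,|\,\mathscr P]$. Let $\Pi$ be the projection onto the range of $\bar c$, and let $\kappa>0$ be the least nonzero eigenvalue of $\bar c$. Put $m=\kappa\lambda|_{\mathscr P}$. For predictable $G$, Cauchy–Schwarz gives
$$\int|\Pi G|\,dm\le\int|\bar cG|\,d\lambda\le\int|cG|\,d\lambda\le E\Big[\Big(\int_0^1 G^\top cG\,dA\Big)^{1/2}\Big].$$
If $\Pi G=0$ $m$-a.e., then $\int G^\top cG\,d\lambda=\int G^\top\bar cG\,d\lambda=0$, so $G\cdot M=0$.

By Davis's inequality, $(\Pi H^n)$ is bounded in $L^1(m)$. By Lemma 2(a), its medial limit is $\Pi H$ a.e. Apply Lemma 2(b) on the disjoint union of the measure spaces of $m$ and $Q$. This gives convex combinations $G^n$ of $H^n,H^{n+1},\dots$ with
$$\Pi G^n\to\Pi H\quad m\text{-a.e.},\qquad\int_r^uG^ndM\to\zeta:=\operatorname{med}\int_r^uH^ndM\quad\text{a.s.}$$
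Fatou's lemma, applied to the quadratic variations, shows that $H$ is $M$-integrable and $H\cdot M\in\mathcal H^1$. It remains to prove that the integrable variable $\eta=\zeta-\int_r^uH\,dM$ is nonpositive.

*Step 2: reduction to small sets.* Choose predictable versions of $F^n=\Pi(G^n-H)1_{(r,u]}$ that converge to zero everywhere. By dominated convergence, $(F^n1_{\{|F^n|\le1\}})\cdot M\to0$ in $\mathcal H^1$. So the $\mathcal H^1$-martingales $X^n=(F^n1_{\{|F^n|>1\}})\cdot M$ satisfy $X^n_1\to\eta$ in probability. The negative parts of $X^n_1$ are uniformly integrable, because those of $\int_r^uG^ndM$ are. The predictable sets $B_k=\{\sup_{n\ge k}|F^n|>1\}$ decrease to $\emptyset$.

*Step 3: testing.* Fix $\delta\in(0,1)$. Let $Z$ be the martingale with $Z_1=\delta+1_{\{\eta>0\}}$, and let $N=Z_-^{-1}\cdot Z$. Then $1_{B_k}\cdot N\to0$ in $\mathcal H^2$. Hence the positive local martingales $Z_0\,\mathcal E(1_{B_k^c}\cdot N)$ converge to $Z$ uniformly in probability.

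Stop them when they first exceed $3$, and call the results $Z^k$. These martingales are bounded by $6/\delta$, and $Z^k_1\to Z_1$ in probability. For $n\ge k$ we have $[Z^k,X^n]=0$, so $E[Z^k_1X^n_1]=0$. Fatou's lemma gives $E[Z^k_1\eta]\le0$. Letting $k\to\infty$ and then $\delta\to0$ yields $E[\eta^+]=0$. ∎

## 3. Mixtures

A *mixture* is a measure $\bar P=\int P\,\rho(dP)$, where $\rho$ is a probability on $\mathfrak P$. This section does not use medial limits.

We need a truncation. Given a measure and an integrable predictable $H$, put
$$H^{[n]}=H1_{\{|H|\le n\}}1_{(0,\sigma_n]},\qquad\sigma_n=\inf\{t:|(H1_{\{|H|>n\}}\cdot S)_t|>1\}.$$
Then $H^{[n]}\cdot S\to H\cdot S$ uniformly in probability. Each path of $H^{[n]}\cdot S$ is within distance $1$ of the path of $H\cdot S$ stopped either at $\sigma_n$ or just before it. Therefore
$$\inf_t (H^{[n]}\cdot S)_t\ge\inf_t (H\cdot S)_t-1,\qquad D_1(H^{[n]})\le D_1(H)+2.\tag{3}$$

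**Lemma 4.** *Let $\bar P=\int P\,\rho(dP)$ be a mixture.*

*(a) $S$ is a $\bar P$-semimartingale, and $L(\mathfrak P)\subset L(\bar P)$. For $H\in L(\mathfrak P)$, the $\bar P$-integral is a version of the $P$-integral for $\rho$-a.e. $P$.*

*(b) $\bar P$ has an equivalent σ-martingale measure.*

*Proof.* (a) Convergence in $P$-probability for a.e. $P$ implies convergence in $\bar P$-probability. Conversely, convergence in $\bar P$-probability implies, along a subsequence, $P$-a.s. convergence for a.e. $P$. The first fact and the Bichteler–Dellacherie theorem give the semimartingale property. Both facts and a monotone class argument give the last assertion for bounded predictable $H$.

In particular, a null set of the control measure of $\bar P$ is null for that of a.e. $P$. So a general $H$ may be taken predictable. It is integrable exactly when the processes $X^n=(H1_{\{|H|\le n\}})\cdot S$ are Cauchy in the semimartingale topology. This means that $(K^j\cdot(X^{n_j}-X^{n'_j}))_1\to0$ in probability whenever $n_j,n'_j\to\infty$ and the $K^j$ are predictable and bounded by $1$. This property passes to $\bar P$ by the first fact. The second fact identifies the limits.

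(b) Let $H\in L(\bar P)$ with $H\cdot S$ bounded below. Along a subsequence, $H^{[n]}\cdot S\to H\cdot S$ $\bar P$-a.s. For a.e. $P$, this convergence and the lower bound (3) hold $P$-a.s., and each $H^{[n]}\cdot S$ is a local martingale under an equivalent local martingale measure $Q_P$. By Fatou's lemma, $E^{Q_P}[(H\cdot S)_1]\le0$ for a.e. $P$.

Suppose now that $f\ge0$ and $(H^j\cdot S)_1\ge f-1/j$ for a sequence of such strategies. Then $E^{Q_P}[f]=0$ for a.e. $P$, so $f=0$ $\bar P$-a.s. Thus there is no free lunch with vanishing risk under $\bar P$. By the fundamental theorem of asset pricing [6], this is equivalent to (b). ∎

The next statement is essentially due to Mokobodzki.

**Lemma 5.** *A probability $Q$ that charges no polar set is absolutely continuous with respect to a mixture.*

*Proof.* Mixtures are stable under countable convex combinations. So some mixture maximizes the mass of the absolutely continuous part of $Q$. The remaining part $Q'$ is singular to every mixture.

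Apply Lemma 1 with $\Theta=\mathfrak P$, $c=0$ and $\ell(P,\phi)=\int\phi\,dP+\int(1-\phi)\,dQ'$. Here $\mathcal H_0$ consists of the rational $[0,1]$-valued simple functions over a countable generating algebra. Condition (1) holds by singularity.

Let $\mathcal G$ consist of the sets on which some Borel $\phi:\Omega\to[0,1]$ satisfies $\ell(\cdot,\phi)\le\varepsilon$. This family is stable under increasing unions. Indeed, take forward convex combinations of the corresponding functions that converge $Q'$-a.e., and apply Fatou's lemma to their $\liminf$.

We obtain Borel functions $\phi_n$ with $\ell(\cdot,\phi_n)\le2^{-n}$ on $\mathfrak P$. The set $\{\phi_n\to1\}$ is polar and carries $Q'$. Hence $Q'=0$. ∎

## 4. The aggregation principle

Let $\mathbb D$ be the set of dyadic numbers in $[0,1]$, and let $I=\{(r,u)\in\mathbb D^2:r<u\}$. A *pair* $(H,V)$ consists of a strategy $H$ and real $\mathcal F^*_u$-measurable functions $V_u$, $u\in\mathbb D$, with $V_0=0$.

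**Proposition 6.** *Assume that a medial limit exists. Let $(g_{r,u})_{(r,u)\in I}$ be uniformly bounded u.s.a. functions. Suppose that for each mixture $\bar P$ there is $H\in L(\bar P)$ with $\int_r^uH\,dS\ge g_{r,u}$ $\bar P$-a.s. for all $(r,u)\in I$. Then there is a pair $(H,V)$ with $H\in L(\mathfrak P)$ and*
$$\int_r^uH\,dS\ \ge\ V_u-V_r\ \ge\ g_{r,u}\quad\text{q.s., for all }(r,u)\in I.$$

*Proof.* By scaling, assume $|g_{r,u}|\le1$. Choose increasing countable algebras $\mathcal A_u$ generating $\mathcal F_u$, for $u\in\mathbb D$. Let $\mathcal H_0$ be the set of finite sums of processes $a1_A1_{(r,u]}$ with $a\in\mathbb Q^d$, $(r,u)\in I$ and $A\in\mathcal A_r$. For $H\in\mathcal H_0$, the integral is defined pathwise and $D_t(H)\le C_HS^*_t$.

For $t\in[0,1]$ and $y\in[-1,1]^I$, define the shortfall
$$w(H,V;t,y)=(D_t(H)-1)^+\vee\sup_{(r,u)\in I,\ u\le t}(y_{r,u}-V_u+V_r)^+.$$
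Write $w(H;t,y)$ when $V=H\cdot S$. This quantity is convex in $H$ and at most $1+D_t(H)$.

Let $\Theta$ be the set of all $(P,\theta)$ such that $P\in\mathfrak P$ and $\theta$ is a probability on $\Omega\times[0,1]\times[-1,1]^I$ with the following properties:

* its $\Omega$-marginal is absolutely continuous with respect to $P$;
* it is carried by the analytic set $\{y_{r,u}\le g_{r,u}(\omega)\text{ for all }(r,u)\}$;
* $c(P,\theta):=\int (S^*_t(\omega))^2\,d\theta<\infty$.

The first and third conditions are Borel. The second is analytic, because $\theta\mapsto\theta(B)$ is u.s.a. for analytic $B$. So $\Theta$ is analytic. For $H\in\mathcal H_0$ put
$$\ell((P,\theta),H)=\int w(H;t,y)^2\,d\theta.$$

*Step 1: condition (1) holds.* Given $\rho$, put $\bar P=\int P\,d\rho$ and $\bar\theta=\int\theta\,d\rho$. The $\Omega$-marginal of $\bar\theta$ is absolutely continuous with respect to $\bar P$, and $S^*_t\in L^2(\bar\theta)$. For $G\in L(\bar P)$ let $J(G)=\int w(G;t,y)^2\,d\bar\theta$. The strategy $H$ given by the hypothesis satisfies $D_1(H)\le1$, by right-continuity. Hence $J(H)=0$.

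Say that $G^j$ *approximates* $G$ if $G^j\cdot S\to G\cdot S$ uniformly in $\bar P$-probability and $D_t(G^j)\le C(1+S^*_t)$ for all $t$, with $C$ independent of $j$. In that case $J(G^j)\to J(G)$ by dominated convergence. We approximate three times.

(i) By (3), $H$ is approximated by bounded predictable processes $G$ with $D_1(G)\le3$.

(ii) Given such a $G$, choose $G^j\in\mathcal H_0$, bounded by a common constant $b$, that converge to $G$ a.e. for the control measure. Let $\sigma_j$ be the first time at which $|(G^j-G)\cdot S|>1$. Then $G^j1_{(0,\sigma_j]}$ approximates $G$, since its drawdown up to time $t$ is at most $5+2bS_t^*$.

(iii) Let $G\in\mathcal H_0$ and let $\sigma$ be a stopping time. For $u\in2^{-j}\mathbb Z\cap[0,1]$, choose $A_u\in\mathcal A_u$ with $\bar P(A_u\triangle\{\sigma<u\})\le4^{-j}$. Put $\sigma^j(\omega)=\min\{u:\omega\in A_u\}\wedge1$. Almost surely, $\sigma^j$ tends to $\sigma\wedge1$ and is eventually at least $\sigma\wedge1$. So the processes $G1_{(0,\sigma^j]}\in\mathcal H_0$ approximate $G1_{(0,\sigma]}$, with drawdown at most $C_GS^*_t$.

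Together these give $\inf_{\mathcal H_0}J=0$, which is (1).

*Step 2: a loss that is stable under $\Lambda$.* For each $P\in\mathfrak P$, fix an equivalent local martingale measure $Q$. Fix also increasing stopping times $\tau_k\le1$ with $Q(\tau_k=1)\to1$ and $Z_k:=1+S^*_{\tau_k}\in L^1(Q)$. These choices need not be measurable in $P$.

Let $Q_k$ be the probability with $dQ_k/dQ$ proportional to $1/Z_k$. Let $\theta_{P,k}$ be the law of $(\omega,\tau_k,g)$ under $Q_k$. Then $(P,\theta_{P,k})\in\Theta$. For a pair $(H,V)$ put
$$\ell_{P,k}(H,V)=E^{Q_k}\big[w(H,V;\tau_k,g)^2\big],$$
provided that $H$ is $S^{\tau_k}$-integrable under $P$ and
$$V_u-V_r\le\int_r^uH\,dS\quad P\text{-a.s. on }\{u\le\tau_k\},\text{ for all }(r,u)\in I.\tag{4}$$
Otherwise put $\ell_{P,k}(H,V)=\infty$. For $H\in\mathcal H_0$ we have $\ell_{P,k}(H,H\cdot S)=\ell((P,\theta_{P,k}),H)$.

Given pairs $(H^n,V^n)$, define the pair $H=\Lambda((H^n))$, $V_u=\Lambda((V^n_u))$, using Lemma 2 with $d=1$ for $V$. We claim that
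$$\ell_{P,k}(H,V)\le\limsup_n\ell_{P,k}(H^n,V^n)\quad\text{for all }P\text{ and }k.\tag{5}$$

Fix $P$ and $k$. After changing finitely many terms, we may assume that the sequence on the right is bounded. Let $w_n=w(H^n,V^n;\tau_k,g)$. The inequality
$$E^Q[w_n1_A]^2\le E^Q[w_n^2/Z_k]\,E^Q[Z_k1_A]$$
shows that $(w_n)$ is $Q$-uniformly integrable. Since $D_{\tau_k}(H^n)\le1+w_n$, Lemma 3 applies. It shows that $H$ is $S^{\tau_k}$-integrable and that $D_{\tau_k}(H)\le1+\operatorname{med}w_n$.

On $\{u\le\tau_k\}$ we have $-1-w_n\le V^n_u\le(H^n\cdot S)_u$. So $(V^n_u)$ is a.s. tame there, and $V_u=\operatorname{med}V^n_u$. Now Lemma 3 gives (4), and we obtain $w(H,V;\tau_k,g)\le\operatorname{med}w_n$. The claim follows from (2).

*Step 3: conclusion.* Fix $\varepsilon>0$. Let $\mathcal G$ consist of the sets $B\subset\Theta$ for which some pair satisfies $\ell_{P,k}\le\varepsilon$ whenever $(P,\theta_{P,k})\in B$. This family is stable under subsets and contains every set $\{\ell(\cdot,H)<\varepsilon\}$. By (5), it is stable under increasing unions. Lemma 1 gives $\Theta\in\mathcal G$.

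Take pairs for $\varepsilon=1/n$ and apply (5) once more. The resulting pair has $\ell_{P,k}=0$ for all $P$ and $k$. Since $P(\tau_k=1)\to1$, it has the required properties. ∎

## 5. Proofs of Theorems A and B

We use the classical theorem for one measure [11, 10], in the form of [7, Theorem 5.1]:

> Suppose that the set $\mathcal M$ of σ-martingale measures equivalent to $\bar P$ is nonempty. If $Y\ge0$ is a càdlàg supermartingale under all $Q\in\mathcal M$, then $Y-H\cdot S$ is nonincreasing for some $H\in L(\bar P)$.

Applied to the upper Snell envelope as in [11, Section 3], it gives $H$ with $x+H\cdot S\ge\xi$ whenever $x\ge\sup_{Q\in\mathcal M}\sup_\tau E^Q[\xi_\tau]$. (The envelope starts below $x$ even if $\mathcal F_{0+}$ is nontrivial, because $\mathcal M$ is stable under equivalent changes of measure on $\mathcal F_{0+}$.) For every mixture, $\emptyset\ne\mathcal M\subset\mathfrak Q$ by Lemma 4(b).

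The following lemma removes the boundedness assumption of Proposition 6.

**Lemma 7.** *Let $G^N\in L(\mathfrak P)$. Let $(W^N_u)_{u\in\mathbb D}$ be nonnegative, adapted under each $P$, and increasing in $N$ to $W$, with $W_0\le x<\infty$. Suppose that $\int_r^uG^NdS\ge W^N_u-W^N_r$ q.s. for all $(r,u)\in I$. Then $W$ is q.s. finite, $H=\Lambda((G^N))$ belongs to $L(\mathfrak P)$, and $\int_r^uH\,dS\ge W_u-W_r$ q.s.*

*Proof.* Fix $P\in\mathfrak P$ and an equivalent local martingale measure $Q$. The process $x+G^N\cdot S$ is a nonnegative supermartingale dominating $W^N$. Hence $Q(\sup_uW_u>k)\le x/k$.

Put $\tau_k=\inf\{u\in\mathbb D:W_u>k\}\wedge1$. For $(r,u)\in I$ with $r<\tau_k$ we have $\int_r^uG^NdS\ge-k$. By right-continuity, $D_{\tau_k}(G^N)\le k$. Lemma 3 gives integrability up to $\tau_k$, and gives the inequality on $\{\tau_k=1\}$. Let $k\to\infty$. ∎

**Proof of Theorem B.** Suppose that $Y$ is a supermartingale under all $Q\in\mathfrak Q$. Then so is $Y\wedge N$. By the classical theorem, the Borel functions $g_{r,u}=Y_u\wedge N-Y_r\wedge N$ satisfy the hypothesis of Proposition 6. Let $G^N$ be the resulting strategy. Apply Lemma 7 with $W^N=Y\wedge N$, and use right-continuity.

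Conversely, let $Y-H\cdot S$ be q.s. nonincreasing, and let $Q\in\mathfrak Q$. By Lemmas 5 and 4(a), $H\in L(Q)$ and $Y=Y_0+H\cdot S-K$ $Q$-a.s., with $K$ nondecreasing and $K_0=0$. The σ-martingale $Y_0+H\cdot S\ge K\ge0$ is a supermartingale. So $K_1$ is integrable and $Y$ is a supermartingale. ∎

**Proof of Theorem A.** Suppose that $x+H\cdot S\ge\xi$ q.s. By Lemmas 5 and 4(a), this also holds under each $Q\in\mathfrak Q$. The left side is then a nonnegative $Q$-supermartingale, so $E^Q[\xi_\tau]\le x$.

Now let $x$ be the supremum in the theorem, and assume it is finite. Fix an integer $n>x$. Under a given mixture, take a classical superhedge from capital $x$ and stop it when its wealth first reaches $n$ or more. The stopped wealth dominates $\xi\wedge n$ and has drawdown at most $n$. So Proposition 6 applies with $g_{0,u}=\xi_u\wedge n-x$ and with $g_{r,u}=-n$ for $r>0$.

Adding $x$ to the resulting process $V$, we obtain $H^n$ and $V^n$ such that, q.s.,
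$$V^n_0=x,\qquad V^n_u\ge\xi_u\wedge n\ \ (u>0),\qquad\int_r^uH^ndS\ge V^n_u-V^n_r.$$
We may take $V^n\ge0$ everywhere. For $N>x$, with $r$ ranging over $\mathbb D$, put
$$H^{n,N}_t=H^n_t\,1\{V^n_r\le N\text{ for all }r<t\},\qquad V^{n,N}_u=V^n_u\,1\{V^n_r\le N\text{ for all }r\le u\}.$$
Then $\int_r^uH^{n,N}dS\ge V^{n,N}_u-V^{n,N}_r$. This is clear unless the indicator in $V^{n,N}$ drops between $r$ and $u$. In that case the integral equals $\int_r^\sigma H^ndS$ for some $\sigma\in[r,u]$, which is at least $-V^n_r$ by right-continuity.

In particular $D_1(H^{n,N})\le N$. By Lemma 3, the processes
$$G^N=\Lambda((H^{n,N})_n),\qquad W^N_u=\operatorname{med}_nV^{n,N}_u$$
satisfy the hypotheses of Lemma 7, with $W_0=x$.

Let $\chi_N=\operatorname{med}_n1\{\sup_uV^n_u\le N\}$. For $u>0$ we have $W^N_u\ge\xi_u\chi_N$. Let $Q$ be a local martingale measure equivalent to some $P\in\mathfrak P$. The maximal inequality for $x+H^n\cdot S$ gives $E^Q[\chi_N]\ge1-x/N$. Hence $\chi_N\uparrow1$ q.s., and $W_u\ge\xi_u$ q.s.

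Lemma 7 now yields $H\in L(\mathfrak P)$ with $x+(H\cdot S)_u\ge\xi_u$ q.s. for all dyadic $u>0$. Right-continuity extends this to all times. ∎

## 6. Sharpness

**The dual set must be larger than $\mathfrak P$.** Let $\Omega=\{\pm1,\pm2\}$ and $S_t(j)=j1_{\{t=1\}}$, with the natural filtration. For $i=0,1$ let $\upsilon_i$ be uniform on $\{\pm(i+1)\}$. Put $f=2\cdot1_{\{1,-2\}}$.

Both models are complete and price $f$ at $1$. A common superhedge needs $x+h\ge2$ and $x-2h\ge2$, so $x\ge2$. Thus the dominating diffusion condition cannot simply be deleted from the theorems of [18].

**The strategies must go beyond those given by measurable selection.** We adapt an example of Blackwell [3].

**Proposition 8.** *There is a one-period market, with $\mathfrak P$ Borel and with bounded Borel $S$ and $f$, in which $\sup_{\mathfrak Q}E^Q[f]=1$, but superhedging by a position having the Baire property costs $2$.*

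*Proof.* Add to the last example a signal $a\in\{0,1\}^{\mathbb N}$ observed at time $0$. Let $\mathcal N_i$ be the set of laws $\mu$ with $\mu(a_n=i)\to1$. Put $\mathfrak P=\{\mu\otimes\upsilon_i:\mu\in\mathcal N_i,\ i=0,1\}$.

Each $\mathcal N_i$ is stable under mixtures, and every member of $\mathcal N_0$ is singular to every member of $\mathcal N_1$. So under each mixture $f$ is replicated from capital $1$, by holding $1$ or $-1/2$ according to the signal. By Lemma 5, the dual value is $1$.

Suppose that $h(a)$ superhedges from $x<2$. Then $A=\{h>0\}$ carries every law in $\mathcal N_0$, and $A^c$ carries every law in $\mathcal N_1$. If $A$ has the Baire property, then one of $A$ and $A^c$ is comeagre in some cylinder. Call this set $B$. By the standard description of comeagre sets, there are a point $z$ and a partition of the free coordinates into finite intervals $I_k$ such that $B$ contains every point of the cylinder that agrees with $z$ on infinitely many $I_k$.

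Fix $i$. Independently for each $k$, let $a=z$ on $I_k$ with probability $1/k$, and let $a\equiv i$ on $I_k$ otherwise. The resulting law on the cylinder belongs to $\mathcal N_i$, and it is carried by $B$ by the Borel–Cantelli lemma. This holds for both values of $i$, which is a contradiction. ∎

Borel and analytically measurable functions have the Baire property. Moreover, it is consistent with ZF and dependent choice that all sets of reals have it [25]. So the conclusion of Theorem A cannot be proved in that theory.

## 7. The jump integrand of a 2BSDE

This section is independent of the preceding ones.

### 7.1 Statement

We use the setting and assumptions of the well-posedness theorem in [22, Section 3.1], with clock $C_t=t$ and horizon $1$. Thus $X$ is the canonical process on Skorokhod space, with raw filtration $(\mathcal F_t)$ and jump measure $\mu$. The sets $\mathfrak P(t,\omega)$ of admissible laws depend only on the path up to time $t$, and $\mathfrak P_0$ is the set at time $0$. Under $P\in\mathfrak P_0$ the compensator of $\mu$ is $\nu^P=F^P_t(dx)\,dt$.

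That theorem provides a solution of
$$\begin{aligned}Y_t={}&\xi+\int_t^1f^P_s(U^P_s)\,ds-\int_t^1Z_s\,dX^{c,P}_s-\int_t^1\!\!\int U^P_s(x)\,(\mu-\nu^P)(ds,dx)\\&-(N^P_1-N^P_t)+K^P_1-K^P_t\qquad P\text{-a.s., for all }P\in\mathfrak P_0.\end{aligned}\tag{6}$$
Here $K^P$ is predictable and nondecreasing, $N^P$ is a martingale orthogonal to $X^{c,P}$ and $\mu$, and all terms are square-integrable. We suppress the arguments $(Y,Y_-,Z)$ of the generator. It depends on $P$ only through the differential characteristics of $X$. The minimality condition in this theorem involves only $Y$.

By [23, Theorems 3.1 and 3.5], $Y$ is q.s. the right limit, along dyadic times, of u.s.a. $\mathcal F^*_s$-measurable functions $\hat Y_s$. We consider two further conditions.

**(B)** For some constants $c$ and $L$, we have $|Y|\le c$ q.s. and $|f^P_t(u)-f^P_t(u')|\le L\|u-u'\|_{L^2(F^P_t)}$.

**(S)** The analyticity, conditioning and pasting conditions on $\mathfrak P(t,\omega)$, imposed in [22] at deterministic times, hold at bounded stopping times.

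Condition (S) is the hypothesis of Nutz–van Handel [19]. It holds for the family $\mathfrak P_\Xi$ of all laws whose differential characteristics lie in a Borel set $\Xi$ of Lévy triplets [15, Theorem 2.1].

Define $Y_t$ and $Y_{t-}$ on every path as the right and left dyadic $\limsup$ of $\hat Y$, truncated to $[-c,c]$. Then $Y$ is jointly u.s.a. and $Y_-$ is $\mathscr P^*$-measurable. Let $\omega\oplus_tx$ be the path equal to $\omega$ before $t$ and to $\omega_{t-}+x$ from $t$ on. With $\otimes_t$ denoting concatenation, put
$$v(t,\omega)=(-c)\vee\sup_{P\in\mathfrak P(t,\omega)}E^P[Y_t(\omega\otimes_t\cdot)],\qquad U_t(\omega,x)=v(t,\omega\oplus_tx)-Y_{t-}(\omega)\quad(x\ne0).\tag{7}$$
Write $\tilde{\mathscr P}=\mathscr P\otimes\mathcal B(\mathbb R^d\setminus\{0\})$. A *common integrand* is a $\tilde{\mathscr P}^*$-measurable function.

**Theorem C.**

*(a) There is an example with $f=0$, bounded Borel $\xi$ and $\mathfrak P_0=\mathfrak P_\Xi$ in which no common integrand is a version of $U^P$ for all $P$.*

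*(b) Under (B) and (S), formula (7) defines a common integrand that is square-integrable under each $P$. Equation (6) holds with $U$ in place of $U^P$, both in the generator and in the integral. The processes $Y$, $Z$ and $N^P$ are unchanged, and $K^P$ is replaced by an adapted, càdlàg, nondecreasing, square-integrable process $\tilde K^P$.*

*(c) Any common integrand $U'$ with the property in (b) satisfies $U'\ge U$, $P\otimes\nu^P$-a.e. for every $P$. In particular, the family $(U^P)$ can be aggregated if and only if $U^P=U$ for all $P$.*

Part (a) confirms the doubt expressed in [22]. Part (b) shows that the obstruction is the predictability of $K^P$. It supplies a model-independent integrand of the kind sought in [20].

### 7.2 Proof

Let $\tau^n_j$ be the time of the $j$-th jump of size greater than $1/n$, capped at $1$, with $\tau^n_0=0$. These are stopping times of the raw filtration, and they exhaust the jumps of $X$ before time $1$.

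The process $X$ is quasi-left-continuous under each $P$, so it has no jumps in common with the predictable process $K^P$. By (6) and the orthogonality of $N^P$, the function $U^P$ is therefore the conditional expectation of $\Delta Y$ given $\tilde{\mathscr P}$ under the measure $P\otimes\mu$.

Let $\tau=\tau^n_j$ with $j\ge1$, and let $\phi$ be bounded and $\mathcal F_\tau$-measurable. The function $\phi(\omega\oplus_tx)1\{\tau(\omega\oplus_tx)=t<1\}$ is $\tilde{\mathscr P}$-measurable. At $x=\Delta\omega_t$ it equals $\phi(\omega)1\{\tau(\omega)=t<1\}$, by Galmarino's test. Testing against such functions gives
$$U^P_\tau(\Delta X_\tau)=E^P[Y_\tau\,|\,\mathcal F_\tau]-Y_{\tau-}\quad P\text{-a.s. on }\{\tau<1\}.\tag{8}$$

**Proof of (a).** Let $d=2$. Choose $\Xi$ so that $X^1$ is a continuous martingale with variance rate in $[1,2]$ and $X^2$ is a Poisson process of rate $1$. Let $\tau$ be the first jump time of size greater than $1/2$, capped at $1$. Using an adapted pathwise version of $\langle X^1\rangle$, define
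$$\xi=1_{\{\tau<1\}}\Big(2\wedge\limsup_{k\to\infty}k\,\big|\langle X^1\rangle_{\tau+1/k}-\langle X^1\rangle_\tau\big|\Big).$$
On $\{\tau<t\}$ this variable is $\mathcal F_t$-measurable, so $Y_t=\xi$ there. By right-continuity, $Y_\tau=\xi$.

For $a=1,2$, let $P_a$ be the law with variance rate $1$ up to $\tau$ and $a$ afterwards. Then $P_1=P_2$ on $\mathcal F_\tau$. By (8), a common version $U'$ would satisfy
$$U'_\tau(\Delta X_\tau)+Y_{\tau-}=a\quad P_a\text{-a.s. on }\{\tau<1\}.$$
The left side is $\mathcal F^*_\tau$-measurable, so this cannot hold for both values of $a$. ∎

**Proof of (b).** Fix $n,j\ge1$. Put $\sigma=\tau^n_{j-1}$, $\tau=\tau^n_j$ and $\Gamma=\{\sigma<t\le\tau,\ |x|>1/n\}$.

*Step 1: measurable selection.* By (S) and [19, Theorem 2.3 and its proof], applied to the u.s.a. function $Y_\tau$, the function $v_\tau(\omega)=v(\tau(\omega),\omega)$ is u.s.a. It dominates $E^P[Y_\tau|\mathcal F_\tau]$ for every $P\in\mathfrak P_0$. Moreover, for each $P$ and $\varepsilon>0$ there is $P'\in\mathfrak P_0$ with
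$$P'=P\text{ on }\mathcal F_\tau,\qquad E^{P'}[Y_\tau\,|\,\mathcal F_\tau]\ge v_\tau-\varepsilon.$$
The sets $\{\tau^n_j(\omega\oplus_tx)=t\}$ belong to $\tilde{\mathscr P}$ and cover the domain of $U$. So $U$ is a common integrand. By (8),
$$0\le J:=U-U^P\le2c\quad P\otimes\nu^P\text{-a.e.},\qquad0\le U-U^{P'}\le\varepsilon\quad P'\otimes\nu^{P'}\text{-a.e. on }\Gamma.\tag{9}$$

*Step 2: comparing the equations under $P$ and $P'$.* Choose all versions under $P+P'$. If a process is stopped at $\tau$ and is $\mathcal F_\tau$-measurable, then it is a martingale under $P$ if and only if it is one under $P'$. Indeed, $B\cap\{s<\tau\}\in\mathcal F_\tau$ for all $B\in\mathcal F_{s+}$.

It follows that the characteristics of $X$ under $P$ and $P'$ agree up to $\tau$, and hence so do the generators. Also $U^{P'}=U^P$ on $\{\sigma<t\le\tau,\ |x|\le1/n\}$, because these jumps occur strictly before $\tau$.

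The process $R=Y^\tau-Y^\sigma-(1_\Gamma\Delta Y)*\mu$ is $\mathcal F_\tau$-measurable up to null sets, since the jump at $\tau$ has been removed when $\tau<1$. By (6), its predictable finite variation part under $P$ has differential
$$-1_{(\sigma,\tau]}\Big(dK^P_t+f^P_t(U^P_t)\,dt+\int_{|x|>1/n}U^P_t\,dF^P_t\,dt\Big).$$
The analogous formula holds under $P'$, and the two processes must coincide. Since $dK^{P'}\ge0$, we obtain on $(\sigma,\tau]$ that
$$dK^P_t\ge\Big(f^P_t(U^{P'}_t)-f^P_t(U^P_t)+\int_{|x|>1/n}(U^{P'}_t-U^P_t)\,dF^P_t\Big)dt.$$
Put $J^n=J1_{\{|x|>1/n\}}$ and $a^n_t=\int J^n_t\,dF^P_t$. Let $\varepsilon\to0$, using (9), (B) and $\int_0^1F^P_t(|x|>1/n)\,dt<\infty$. Since $j$ is arbitrary, we get, on all of $(0,1]$,
$$dK^P_t\ge\big(f^P_t(U^P_t+J^n_t)-f^P_t(U^P_t)+a^n_t\big)\,dt.\tag{10}$$

*Step 3: small jumps.* By (B) and (9), the difference of generators in (10) has absolute value at most $L\sqrt{2ca^n_t}\le a^n_t/2+cL^2$. So (10) and monotone convergence give
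$$J*\nu^P_1\le2K^P_1+2cL^2.$$
Since $J$ is bounded, it belongs to $L^2(P\otimes\nu^P)$, and so does $U$. Letting $n\to\infty$ in (10) shows that
$$K^P-\int_0^\cdot\big(f^P_t(U_t)-f^P_t(U^P_t)\big)dt-J*\nu^P$$
is nondecreasing. Define $\tilde K^P$ as this process plus $J*\mu$. It is nondecreasing and square-integrable. Substituting
$$U^P*(\mu-\nu^P)=U*(\mu-\nu^P)-J*\mu+J*\nu^P$$
into (6) gives the assertion. ∎

**Proof of (c).** At the jumps of $X$ we have $\Delta Y\le U'(\Delta X)+\Delta N^P$. Conditioning on $\tilde{\mathscr P}$ gives $U'\ge U^P$ for every $P$. Apply this under the measure $P'$ of Step 1. By (9),
$$U'_\tau(\Delta X_\tau)\ge U_\tau(\Delta X_\tau)-\varepsilon\quad P'\text{-a.s. on }\{\tau<1\}.$$
Both sides are $\mathcal F^*_\tau$-measurable, so this also holds $P$-a.s. Since $\varepsilon$, $n$ and $j$ are arbitrary, $U'\ge U$.

If $U'$ is a version of every $U^P$, it has the property in (b). Then $U^P=U'\ge U\ge U^P$ for every $P$. ∎
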